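\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak{g}}}
\def\Gsl{{\mathfrak{sl}}}
\def\BC{{\mathbb{C}}}
\def\BF{{\mathbb{F}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CC{{\mathcal C}}
\def\CF{{\mathcal F}}
\def\CI{{\mathcal I}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CU{{\mathcal U}}
\def\hT{{\hat{T}}}
\def\he{{\hat{e}}}
\def\te{{\tilde{e}}}
\def\tf{{\tilde{f}}}
\def\df{{\dot{f}}}
\def\Bi{{\boldsymbol{i}}}
\def\Bj{{\boldsymbol{j}}}
\def\Bn{{\boldsymbol{n}}}
\def\act{\mathbin{\triangleright}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Ker}{Ker}

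\begin{document}
\title[Soibelman's modules and braid operators]
{Soibelman's modules, braid operators and PBW-bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42}

\begin{abstract}
Kuniba, Okado and Yamada found that the intertwiners between Soibelman's modules over a quantized coordinate algebra are the transition matrices between PBW-bases.
Tanisaki extended this to all elements of the Weyl group by realizing these modules as induced modules.
We give a short proof of these results for any symmetrizable Kac-Moody algebra.
We embed each Fock module in a completion of the quantized enveloping algebra.
The multiplication of this completion is then an intertwiner, and it sends tensor products of basis vectors to PBW-monomials.
The irreducibility, the realization as an induced module, and Conjecture 1 of Kuniba, Okado and Yamada are derived from the same construction.
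\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\Gg$ be a symmetrizable Kac-Moody algebra with Weyl group $W$.
Let $U=U_q(\Gg)$ and $A=\BC_q[G]$ be its quantized enveloping algebra and its quantized coordinate algebra over $\BF=\BQ(q)$.
Vaksman and Soibelman \cite{VS} found an irreducible $\BC_q[SL_2]$-module with a basis indexed by the non-negative integers, the Fock module.
Each simple root $\alpha_i$ turns it into an $A$-module $\CF_i$.
Hence a reduced word $\Bi=(i_1,\dots,i_m)$ of $w\in W$ gives an $A$-module
\[
\CF_\Bi=\CF_{i_1}\otimes\cdots\otimes\CF_{i_m}
\]
with a basis $\{p_\Bi(\Bn)\}$ indexed by $\Bn\in(\BZ_{\geqq0})^m$.
For finite-dimensional $\Gg$, Soibelman \cite{S} showed that $\CF_\Bi$ is irreducible and that its isomorphism class is determined by $w$.

The word $\Bi$ also gives a PBW-basis $\{\he_\Bi^\Bn\}$ of a subalgebra $U^+[\hT_w]$ of $U$.
Generalizing an observation of Sergeev \cite{Se}, Kuniba, Okado and Yamada \cite{KOY} proved for the longest element $w_0$ that the two bases, suitably normalized, change by the same matrix when $\Bi$ is changed.
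Their proof rests on computations in types $A_2$, $C_2$ and $G_2$.

Uniform proofs were found afterwards.
Tanisaki \cite{T} treats all $w$.
He determines the structure of an Ore localization of $A$, uses it to study an induced module $\overline{\CM}_w$, and passes to $U^+[\hT_w]$ by the orthogonality of PBW-bases under the Drinfeld pairing.
Saito \cite{Sa} treats $w_0$ by means of a localization, the representation theory of the $q$-boson algebra, and the Drinfeld pairing.
Both authors also prove \cite[Conjecture 1]{KOY}.
Oya \cite{O} gives a further proof, for symmetrizable Kac-Moody algebras, by calculations with global bases.

In this paper we reprove the main results of \cite{T}, for all $\Gg$ and $w$ as above.
They are the following.
\begin{itemize}
\item[(a)] $\CF_\Bi$ is irreducible and depends only on $w$ (Theorems \ref{thm:main} and \ref{thm:irr}).
\item[(b)] It is identified with $U^+[\hT_w]$, independently of $\Bi$, in such a way that $p_\Bi(\Bn)$ is an explicit multiple of $\he_\Bi^\Bn$ (Theorems \ref{thm:main} and \ref{thm:KOY}).
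\item[(c)] Conjecture 1 of \cite{KOY} holds (Theorem \ref{thm:conj}).
\item[(d)] $\CF_\Bi$ is isomorphic to $\overline{\CM}_w$, and this remains true with torus parameters (Theorems \ref{thm:ind} and \ref{thm:torus}).
\end{itemize}

Our method is to look for $\CF_\Bi$ inside a completion $\CU$ of $U$ which contains Lusztig's braid operators $T_i$.
Since $\CU\subset A^*$, the algebra $A$ acts on $\CU$, and the multiplication of $\CU$ is $A$-linear for formal reasons.
A product of $2\times2$ matrices shows that $T_i\BF[f_i]\subset\CU$ is a copy of $\CF_i$.
So the multiplication gives a homomorphism $\CF_\Bi\to\CU$ which, up to a scalar, sends $p_\Bi(\Bn)$ to
\begin{equation}\label{eq:intro}
T_{i_1}f_{i_1}^{n_1}\,T_{i_2}f_{i_2}^{n_2}\cdots T_{i_m}f_{i_m}^{n_m}
=S(\he_\Bi^\Bn)\,T_w,
\end{equation}
where $S$ is the antipode.
The equality \eqref{eq:intro} is just the definition of the PBW-monomials, and $T_w$ does not depend on $\Bi$.
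This proves (b).

No localization, Drinfeld pairing, $R$-matrix, $q$-boson algebra or global basis occurs in our arguments, and Soibelman's theorem is not assumed.
What we quote are the basic facts on integrable modules and braid operators stated in Propositions \ref{prop:V} and \ref{prop:T}.
The induced module, which occupies most of \cite{T}, is not needed for (a)--(c).
We deal with it separately in Section \ref{sec:ind}.

Several of the ideas have earlier sources.
That $T_i$, viewed as a linear form on $A$, is the vacuum matrix coefficient of $\CF_i$ goes back to the origin of the quantum Weyl group in the work of Soibelman and of Levendorskii and Soibelman (see \cite{S}, \cite{LS}).
The closest work is \cite{T}.
There $\overline{\CM}_w$ is paired with elements $T_wx$, where $x$ runs through a subalgebra of $U^+$, and the tensor product decomposition is obtained by factorizing this pairing.
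Our homomorphism is a dual form of that factorization.
The gain comes from regarding the products \eqref{eq:intro} as the vectors of the module, so that no other model has to be built first.
Other borrowed arguments are pointed out where they are used.

\subsection{}
Unadorned tensor products are over $\BF$.
The comultiplication and the counit of $U$ are $\Delta$ and $\varepsilon$.
Our conventions are those of \cite{T}, except that we write $T_i$ for the operator $\dot{T}_i$ of that paper.

\section{Quantized enveloping algebras}
\subsection{}
Fix a weight lattice $P$ for $\Gg$ containing linearly independent simple roots $\alpha_i$ and fundamental weights $\varpi_i$ $(i\in I)$.
Fix also a $W$-invariant symmetric form with $(\alpha_i,\alpha_i)\in2\BZ_{>0}$, and write $\alpha^\vee=2\alpha/(\alpha,\alpha)$ for a real root $\alpha$.
Let $P^-$ be the set of antidominant weights, let $Q^+=\sum_i\BZ_{\geqq0}\alpha_i$, and let $\Ht\gamma$ be the height of $\gamma\in Q^+$.
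We say that $\lambda\in P$ is sufficiently small if all $(\lambda,\alpha_i^\vee)$ are sufficiently negative.
The set of reduced words of $w\in W$ is denoted by $\CI_w$.
Put
\[
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad
[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},\qquad
[n]_i!=[1]_i\cdots[n]_i.
\]

The algebra $U$ is defined as in \cite[Chapter 3]{L}.
It is generated by $e_i,f_i$ $(i\in I)$ and the group algebra $U^0$ of the lattice dual to $P$.
Each $\lambda\in P$ defines a character $\chi_\lambda$ of $U^0$.
Each $\gamma$ in the root lattice defines a group-like element $k_\gamma\in U^0$ with $\chi_\lambda(k_\gamma)=q^{(\lambda,\gamma)}$.
With $k_i=k_{\alpha_i}$ we have
\begin{gather*}
e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\qquad
S(e_i)=-k_i^{-1}e_i,\qquad S(f_i)=-f_ik_i,\\
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\end{gather*}
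The $e_i$ generate $U^+=\bigoplus_{\gamma\in Q^+}U^+_\gamma$, and the $f_i$ generate $U^-=\bigoplus_{\gamma\in Q^+}U^-_{-\gamma}$.
Setting $U^{\geqq0}=U^0U^+$ and $U^{\leqq0}=U^0U^-$, we have the triangular decompositions
\begin{equation}\label{eq:tri}
U\cong U^+\otimes U^{\leqq0}\cong U^-\otimes U^{\geqq0}.
\end{equation}
For $x\in U^+_\gamma$ and $y\in U^-_{-\gamma}$ the formulas for $\Delta$ give
\begin{align}
\label{eq:Dx}
\Delta(x)&\in k_\gamma\otimes x+\sum_{\Ht\delta<\Ht\gamma}U\otimes U^+_\delta,\\
\label{eq:Dy}
\Delta(y)&\in 1\otimes y+\sum_{\Ht\delta<\Ht\gamma}U\otimes U^0U^-_{-\delta}.
\end{align}

\subsection{}
For $\lambda\in P^-$ let $V(\lambda)$ be the irreducible integrable module with lowest weight vector $v_\lambda$ of weight $\lambda$.
Let $\CC$ be the category of direct sums of such modules.
For $V\in\CC$ the graded dual $V^\bigstar=\bigoplus_\mu(V_\mu)^*$ is a right $U$-module.
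Let $v^*_\lambda\in(V(\lambda)_\lambda)^*$ be dual to $v_\lambda$, so that $v_\lambda^*e_i=0$ for all $i$.

\begin{proposition}[{\cite[3.5, 6.2]{L}}]\label{prop:V}
The category $\CC$ is closed under submodules and tensor products.
For $\gamma\in Q^+$ the maps
\[
U^+_\gamma\ni x\mapsto xv_\lambda\in V(\lambda)_{\lambda+\gamma},\qquad
U^-_{-\gamma}\ni y\mapsto v^*_\lambda y\in(V(\lambda)_{\lambda+\gamma})^*
\]
are surjective, and they are bijective if $\lambda$ is sufficiently small.
\end{proposition}

Let $\CU$ be the algebra of all families $\xi=(\xi_V)_{V\in\CC}$ of linear operators $\xi_V:V\to V$ which commute with the morphisms of $\CC$.
We use the same letter for an element of $U$ and its image in $\CU$.
By Proposition \ref{prop:V} the maps $U^\pm\to\CU$ are injective.

\subsection{}
Let $T_i\in\CU^\times$ be the operator $T''_{i,1}$ of \cite[5.2]{L}.
It maps $V_\mu$ onto $V_{s_i\mu}$, and it depends only on the action of the subalgebra $U(i)=\langle e_i,f_i,k_i^{\pm1}\rangle$.
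On the two-dimensional $U(i)$-module with basis $v_0$, $v_1=f_iv_0$ it is given by
\begin{equation}\label{eq:T2}
T_iv_0=-q_iv_1,\qquad T_iv_1=v_0.
\end{equation}
There is an automorphism $u\mapsto T_i(u)$ of $U$ such that $T_iu=T_i(u)T_i$ in $\CU$.
It preserves $U^0$ and satisfies
\begin{equation}\label{eq:Tef}
T_i(k_\gamma)=k_{s_i\gamma},\qquad T_i(e_i)=-f_ik_i,\qquad T_i(f_i)=-k_i^{-1}e_i=S(e_i)
\end{equation}
(see \cite[37.1]{L}).
The automorphism $\hT_i=S^{-1}\circ T_i\circ S$ is Lusztig's $T''_{i,-1}$, as one sees on the generators.
For $n\geqq0$ we introduce a scalar and two elements of $\CU$:
\begin{gather*}
\kappa_i(n)=q_i^{n(n-1)/2}(1-q_i^2)^n,\\
F_i(n)=\kappa_i(n)\,T_if_i^n,\qquad
E_i(n)=\frac{(-q_i)^{-n}}{[n]_i!}\,T_ie_i^n.
\end{gather*}

\begin{proposition}[{\cite[39.4, 40.1, 5.3]{L}}]\label{prop:T}
Let $(i_1,\dots,i_m)\in\CI_w$.
\begin{itemize}
\item[(i)] The product $T_w=T_{i_1}\cdots T_{i_m}$ depends only on $w$, both in $\CU$ and as an automorphism of $U$.
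\item[(ii)] Let $(\tau_i)_{i\in I}$ be one of the four families $(T_i)$, $(T_i^{-1})$, $(\hT_i)$, $(\hT_i^{-1})$.
Then $\tau_{i_1}\cdots\tau_{i_{m-1}}$ sends $e_{i_m}$ into $U^+$ and $f_{i_m}$ into $U^-$.
\item[(iii)] On a tensor product of two integrable modules, $T_i$ acts as
\[
(T_i\otimes T_i)\sum_{n\geqq0}\frac{q_i^{n(n-1)/2}(q_i-q_i^{-1})^n}{[n]_i!}f_i^n\otimes e_i^n
=\sum_{n\geqq0}F_i(n)\otimes E_i(n).
\]
\end{itemize}
\end{proposition}

Part (iii) is a statement about $\Gsl_2$, and is also found in \cite{KR} and \cite{LS}.
We set $\hT_w=S^{-1}\circ T_w\circ S$.

\subsection{}
For an automorphism $\tau$ of $U$ consider the subalgebras
\[
U^+[\tau]=U^+\cap\tau(U^{\leqq0}),\qquad U^-[\tau]=U^-\cap\tau(U^{\geqq0}).
\]
The next lemma is known (see \cite[40.2]{L}, \cite{BCP}, \cite{T}, \cite{K}).
We include a proof, since a short one is available.

\begin{lemma}\label{lem:PBW}
Let $(\tau_i)$ be as in Proposition \ref{prop:T}\,(ii), and let $\Bj=(j_1,\dots,j_m)$ be a reduced word.
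Put $\tau_\Bj=\tau_{j_1}\cdots\tau_{j_m}$ and $x_r=\tau_{j_1}\cdots\tau_{j_{r-1}}(e_{j_r})$.
Then the monomials $x_m^{n_m}\cdots x_1^{n_1}$ form a basis of $U^+[\tau_\Bj]$.
With $f_{j_r}$ in place of $e_{j_r}$ they form a basis of $U^-[\tau_\Bj]$.
\end{lemma}
\begin{proof}
Let $X_\Bj$ be the span of the monomials.
We have $\tau_{j_r}^{-1}(e_{j_r})\in f_{j_r}U^0$, so Proposition \ref{prop:T}\,(ii) gives $x_r\in U^+$ and
\[
\tau_\Bj^{-1}(x_r)\in\tau_{j_m}^{-1}\cdots\tau_{j_{r+1}}^{-1}(f_{j_r}U^0)\subset U^{\leqq0}.
\]
Hence $X_\Bj\subset U^+[\tau_\Bj]$.
By \eqref{eq:tri} it remains to show that the monomials are linearly independent and that $\tau_\Bj(U^{\leqq0})\subset X_\Bj U^{\leqq0}$.
We use induction on $m$, the case $m=0$ being trivial.

Write $\Bj=(j,\Bj')$.
The monomials for $\Bj$ are the elements $\tau_j(x)e_j^n$, where $x$ is a monomial for $\Bj'$.
Their images $x\,\tau_j^{-1}(e_j)^n$ under $\tau_j^{-1}$ are independent by \eqref{eq:tri}.
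Next, $\BF[e_j]U^{\leqq0}$ is a subalgebra, because $U^{\leqq0}e_j\subset e_jU^{\leqq0}+U^{\leqq0}$.
It contains $U^0$, the element $\tau_j(f_j)\in e_jU^0$, and the elements $\tau_j(f_l)\in U^-$ for $l\ne j$.
So it contains $\tau_j(U^{\leqq0})$, and
\[
\tau_\Bj(U^{\leqq0})\subset\tau_j(X_{\Bj'}U^{\leqq0})
\subset\tau_j(X_{\Bj'})\BF[e_j]U^{\leqq0}=X_\Bj U^{\leqq0}.
\]
For $U^-[\tau_\Bj]$ exchange the roles of the $e_i$ and the $f_i$.
\end{proof}

For $\Bi=(i_1,\dots,i_m)\in\CI_w$ and $\Bn=(n_1,\dots,n_m)\in(\BZ_{\geqq0})^m$ put
\begin{align*}
\he_{\Bi,r}&=\hT_{i_1}\cdots\hT_{i_{r-1}}(e_{i_r}),&
\he_\Bi^\Bn&=\he_{\Bi,m}^{n_m}\cdots\he_{\Bi,1}^{n_1},\\
\te_{\Bi,r}&=T_{i_m}^{-1}\cdots T_{i_{r+1}}^{-1}(e_{i_r}),&
\te_\Bi^\Bn&=\te_{\Bi,1}^{n_1}\cdots\te_{\Bi,m}^{n_m},\\
\tf_{\Bi,r}&=T_{i_m}^{-1}\cdots T_{i_{r+1}}^{-1}(f_{i_r}),&
\tf_\Bi^\Bn&=\tf_{\Bi,1}^{n_1}\cdots\tf_{\Bi,m}^{n_m}.
\end{align*}
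By Lemma \ref{lem:PBW}, applied to $\Bi$ or to its reverse, the three families on the right are bases of $U^+[\hT_w]$, $U^+[T_w^{-1}]$ and $U^-[T_w^{-1}]$ respectively.
Put also $\kappa_\Bi(\Bn)=\prod_r\kappa_{i_r}(n_r)$ and
\[
F_\Bi(\Bn)=F_{i_1}(n_1)\cdots F_{i_m}(n_m),\qquad
E_\Bi(\Bn)=E_{i_1}(n_1)\cdots E_{i_m}(n_m).
\]

\begin{lemma}\label{lem:move}
In $\CU$ we have
\[
F_\Bi(\Bn)=\kappa_\Bi(\Bn)\,T_w\tf_\Bi^\Bn=\kappa_\Bi(\Bn)\,S(\he_\Bi^\Bn)T_w,
\qquad
E_\Bi(\Bn)\in\BF^\times T_w\te_\Bi^\Bn.
\]
\end{lemma}
\begin{proof}
Moving all braid operators to the left gives the formulas with $\tf_\Bi^\Bn$ and $\te_\Bi^\Bn$.
Moving them to the right replaces $f_{i_r}$ by
\[
T_{i_1}\cdots T_{i_r}(f_{i_r})=T_{i_1}\cdots T_{i_{r-1}}(S(e_{i_r}))=S(\he_{\Bi,r}),
\]
and $S$ reverses products.
\end{proof}

\section{Quantized coordinate algebras}
\subsection{}
For $V\in\CC$, $v^*\in V^\bigstar$ and $v\in V$ let $\Phi_{v^*,v}\in U^*$ be the form $u\mapsto\langle v^*,uv\rangle$.
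These forms make up the quantized coordinate algebra $A=\BC_q[G]$ (see \cite{Kas}).
Its product is given by
$\Phi_{v_1^*,v_1}\Phi_{v_2^*,v_2}=\Phi_{v_1^*\otimes v_2^*,\,v_1\otimes v_2}$.

If $\Phi_{v^*,v}=0$, then $v^*$ vanishes on the submodule $Uv$, which is stable under $\CU$.
Hence $\langle\Phi_{v^*,v},\xi\rangle=\langle v^*,\xi v\rangle$ is a well-defined pairing of $A$ with $\CU$, and it embeds $\CU$ in $A^*$.
For $\varphi=\Phi_{v^*,v}$ and $\xi\in\CU$ define $\varphi\act\xi\in\CU$ by
\begin{equation}\label{eq:act}
(\varphi\act\xi)v'=(\id\otimes v^*)\bigl(\xi(v'\otimes v)\bigr)
\qquad(v'\in V',\ V'\in\CC).
\end{equation}
Then $\langle\psi,\varphi\act\xi\rangle=\langle\psi\varphi,\xi\rangle$ for all $\psi\in A$.
It follows that $\varphi\act\xi$ depends only on $\varphi$ and $\xi$, and that $\CU$ is a left $A$-module.

Let $\{v_j\}$ be a basis of $V$ consisting of weight vectors, with coordinate forms $\{v_j^*\}$.
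Formula \eqref{eq:act} says that the elements $\Phi_{v_j^*,v_l}\act\xi$ are the entries of the block matrix of $\xi$ on $V'\otimes V=\bigoplus_jV'\otimes v_j$.
Multiplying block matrices, we obtain
\begin{equation}\label{eq:prod}
\begin{split}
&\Phi_{v^*,v}\act(\xi_1\cdots\xi_m)\\
&\quad=\sum_{j_1,\dots,j_{m-1}}
(\Phi_{v^*,v_{j_1}}\act\xi_1)(\Phi_{v_{j_1}^*,v_{j_2}}\act\xi_2)\cdots(\Phi_{v_{j_{m-1}}^*,v}\act\xi_m)
\end{split}
\end{equation}
for $\xi_1,\dots,\xi_m\in\CU$.
The sum is finite on each vector of $V'$.

\subsection{}
Let $A_i\cong\BF\otimes_{\BQ(q_i)}\BC_{q_i}[SL_2]$ be the quantized coordinate algebra of $U(i)$.
It is generated by the matrix coefficients
\[
a=\Phi_{v_0^*,v_0},\quad b=\Phi_{v_0^*,v_1},\quad
c=\Phi_{v_1^*,v_0},\quad d=\Phi_{v_1^*,v_1}
\]
of the module in \eqref{eq:T2}.
The Fock module $\CF_i$ has a basis $\{p_i(n)\}_{n\geqq0}$ with
\begin{equation}\label{eq:Fock}
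\begin{aligned}
ap_i(n)&=(1-q_i^{2n})p_i(n-1),&\qquad bp_i(n)&=q_i^np_i(n),\\
cp_i(n)&=-q_i^{n+1}p_i(n),&dp_i(n)&=p_i(n+1).
\end{aligned}
\end{equation}
It is an $A$-module through the restriction map $\pi_i:A\to A_i$.

For $\Bi\in\CI_w$ the transpose of the multiplication $U(i_1)\otimes\cdots\otimes U(i_m)\to U$ is an algebra homomorphism.
It sends $\Phi_{v^*,v}$ to
\begin{equation}\label{eq:coprod}
\sum_{j_1,\dots,j_{m-1}}
\pi_{i_1}(\Phi_{v^*,v_{j_1}})\otimes\pi_{i_2}(\Phi_{v^*_{j_1},v_{j_2}})\otimes\cdots\otimes\pi_{i_m}(\Phi_{v^*_{j_{m-1}},v}).
\end{equation}
This sum is finite, since every vector of $V$ generates a finite-dimensional $U(i)$-module for each $i$.
Thus $\CF_\Bi=\CF_{i_1}\otimes\cdots\otimes\CF_{i_m}$ is an $A$-module, with basis
\[
p_\Bi(\Bn)=p_{i_1}(n_1)\otimes\cdots\otimes p_{i_m}(n_m).
\]
If $\dim\Gg<\infty$, this is the usual tensor product of modules over the Hopf algebra $A$.

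\section{Tensor products of Fock modules}
\subsection{}
We begin with a single factor.

\begin{lemma}\label{lem:rank1}
The linear map $\CF_i\to\CU$ given by $p_i(n)\mapsto F_i(n)$ is a homomorphism of $A$-modules.
\end{lemma}
\begin{proof}
For $\xi=F_i(n)$ the right side of \eqref{eq:act} involves only the $U(i)$-module structures of $V'$ and $V$.
So we may assume $\Gg=\Gsl_2$, drop the index $i$, and check the generators $a,b,c,d$.
The matrix
\[
M(\xi)=\begin{pmatrix}a\act\xi&b\act\xi\\c\act\xi&d\act\xi\end{pmatrix}
\]
is multiplicative in $\xi$ by \eqref{eq:prod}.
From $\Delta(f)=f\otimes k^{-1}+1\otimes f$ we get
\[
M(f)=\begin{pmatrix}q^{-1}f&0\\1&qf\end{pmatrix},\qquad
M(f^n)=\begin{pmatrix}q^{-n}f^n&0\\ {[n]}f^{n-1}&q^nf^n\end{pmatrix}.
\]
From \eqref{eq:T2} and Proposition \ref{prop:T}\,(iii) we get
\[
M(T)=T\begin{pmatrix}0&1\\-q&0\end{pmatrix}
\begin{pmatrix}1&(q-q^{-1})f\\0&1\end{pmatrix}
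=T\begin{pmatrix}0&1\\-q&(1-q^2)f\end{pmatrix}.
\]
Since $(1-q^2)[n]=q^{1-n}-q^{1+n}$, the product is
\[
M(Tf^n)=\begin{pmatrix}[n]\,Tf^{n-1}&q^n\,Tf^n\\-q^{n+1}\,Tf^n&q^n(1-q^2)\,Tf^{n+1}\end{pmatrix}.
\]
Multiply this by $\kappa(n)$ and use $\kappa(n+1)=q^n(1-q^2)\kappa(n)$.
The result is \eqref{eq:Fock} with $F(n)$ in place of $p(n)$.
\end{proof}

\subsection{}
For $w\in W$ define
\[
\Gamma_w:U^+[\hT_w]\to\CU,\qquad\Gamma_w(x)=S(x)T_w,
\]
and let $\CN_w$ be its image.
No reduced word enters this definition.
By Lemma \ref{lem:move} we also have $\CN_w=T_w\,U^-[T_w^{-1}]$.

\begin{theorem}\label{thm:main}
The map $\Gamma_w$ is injective, and $\CN_w$ is an $A$-submodule of $\CU$.
For every $\Bi\in\CI_w$ we have an isomorphism of $A$-modules
\[
\CF_\Bi\to\CN_w,\qquad
p_\Bi(\Bn)\mapsto F_\Bi(\Bn)=\kappa_\Bi(\Bn)\,\Gamma_w(\he_\Bi^\Bn).
\]
\end{theorem}
\begin{proof}
Compare \eqref{eq:prod}, for $\xi_r=F_{i_r}(n_r)$, with \eqref{eq:coprod}.
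By Lemma \ref{lem:rank1} the map $p_\Bi(\Bn)\mapsto F_\Bi(\Bn)$ is $A$-linear.
By Lemma \ref{lem:move} its image is $\CN_w$.
The elements $F_\Bi(\Bn)=\kappa_\Bi(\Bn)T_w\tf_\Bi^\Bn$ are linearly independent, because $U^-$ embeds in $\CU$.
Hence this map and $\Gamma_w$ are both injective.
\end{proof}

\section{Irreducibility and basis elements}
\subsection{}
Fix $\Bi\in\CI_w$.
By Proposition \ref{prop:T}\,(iii) the operator $T_w$ acts on a tensor product as
\begin{equation}\label{eq:DTw}
\sum_\Bn F_\Bi(\Bn)\otimes E_\Bi(\Bn),
\end{equation}
the sum being finite on each vector.
Consequently
\begin{equation}\label{eq:vac}
\varphi\act T_w=\sum_\Bn\langle\varphi,E_\Bi(\Bn)\rangle F_\Bi(\Bn)\qquad(\varphi\in A).
\end{equation}
The matrix coefficients in the second half of the next proof are those used in \cite[Section 7]{T}.

\begin{theorem}\label{thm:irr}
The $A$-module $\CN_w\cong\CF_\Bi$ is irreducible.
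\end{theorem}
\begin{proof}
We first show that $T_w$ generates $\CN_w$.
Given $\Bn$, let $\gamma$ be the weight of $\te_\Bi^\Bn$, and take $\lambda$ sufficiently small.
By Proposition \ref{prop:V} and Lemma \ref{lem:move}, the vectors $E_\Bi(\Bn')v_\lambda$ with $\te_\Bi^{\Bn'}\in U^+_\gamma$ are linearly independent in $V(\lambda)_{w(\lambda+\gamma)}$.
The remaining $E_\Bi(\Bn')v_\lambda$ lie in other weight spaces.
So there is $v^*\in V(\lambda)^\bigstar$ with $\langle v^*,E_\Bi(\Bn')v_\lambda\rangle=\delta_{\Bn\Bn'}$ for all $\Bn'$.
Then $\Phi_{v^*,v_\lambda}\act T_w=F_\Bi(\Bn)$ by \eqref{eq:vac}.

Next we show that $T_w\in A\act\xi$ for any non-zero $\xi\in\CN_w$.
Write $\xi=T_wy$ with $y\in U^-$.
Let $y_\gamma\in U^-_{-\gamma}$ be a non-zero homogeneous component of $y$ with $\Ht\gamma$ maximal.
By Proposition \ref{prop:V} there are $\lambda\in P^-$ and $v\in V(\lambda)_{\lambda+\gamma}$ with $\langle v_\lambda^*,y_\gamma v\rangle=1$.
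Put $v^*=v^*_\lambda T_w^{-1}$.
For $\Bn\ne0$ we have $v^*E_\Bi(\Bn)\in\BF v_\lambda^*\te_\Bi^\Bn=0$.
Hence \eqref{eq:DTw} and \eqref{eq:Dy} give
\[
(\id\otimes v^*)\bigl(T_wy(v'\otimes v)\bigr)
=T_w(\id\otimes v_\lambda^*)\bigl(y(v'\otimes v)\bigr)
=\langle v_\lambda^*,y_\gamma v\rangle\,T_wv'
\]
for all $v'\in V'\in\CC$.
That is, $\Phi_{v^*,v}\act\xi=T_w$.
\end{proof}

\subsection{}
We now obtain the theorem of Kuniba, Okado and Yamada \cite[Theorem 5]{KOY} in the general form of \cite{T}.

\begin{theorem}\label{thm:KOY}
For $\Bi,\Bj\in\CI_w$ there is a unique isomorphism of $A$-modules $\Psi:\CF_\Bj\to\CF_\Bi$ with $\Psi(p_\Bj(0))=p_\Bi(0)$.
If $\he_\Bj^\Bn=\sum_{\Bn'}a_{\Bn'}\he_\Bi^{\Bn'}$, then
\[
\Psi(p_\Bj(\Bn))=\sum_{\Bn'}a_{\Bn'}\frac{\kappa_\Bj(\Bn)}{\kappa_\Bi(\Bn')}\,p_\Bi(\Bn').
\]
\end{theorem}
\begin{proof}
The composite $\CF_\Bj\cong\CN_w\cong\CF_\Bi$ from Theorem \ref{thm:main} has these properties.
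It is unique because $p_\Bj(0)$ generates $\CF_\Bj$.
\end{proof}

\subsection{}
Let $\xi$ belong to the subalgebra of $\CU$ generated by $U$ and the $T_i^{\pm1}$.
Then $\xi$ acts on each $V^\bigstar$ from the right.
So it acts on $A$ by the right translation $\Phi_{v^*,v}\,\xi=\Phi_{v^*\xi,v}$, which satisfies $\langle\varphi\xi,\xi'\rangle=\langle\varphi,\xi\xi'\rangle$.
For $\lambda\in P^-$ put $\sigma_\lambda^w=\Phi_{v_\lambda^*,v_\lambda}T_w^{-1}\in A$.

\begin{theorem}\label{thm:conj}
The element $\sigma^w_\lambda$ acts invertibly on $\CN_w$.
Assume that $s_iw<w$, and put $l=(w\lambda,\alpha_i^\vee)$.
Then the operator $(\sigma_\lambda^we_i)(\sigma^w_\lambda)^{-1}$ on $\CN_w$ is given by
\[
\Gamma_w(x)\mapsto(1-q_i^{2l})\,\Gamma_w(xe_i)\qquad(x\in U^+[\hT_w]).
\]
\end{theorem}
\begin{proof}
For $y\in U^-_{-\gamma}$ we have $y(v'\otimes v_\lambda)=q^{-(\lambda,\gamma)}yv'\otimes v_\lambda$.
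Hence
\begin{equation}\label{eq:low}
\Phi_{v^*,v_\lambda}\act(T_wy)=q^{-(\lambda,\gamma)}(\Phi_{v^*,v_\lambda}\act T_w)\,y
\qquad(v^*\in V(\lambda)^\bigstar).
\end{equation}
By \eqref{eq:vac} we have $\sigma_\lambda^w\act T_w=T_w$.
So $\sigma_\lambda^w$ multiplies $T_wy$ by $q^{-(\lambda,\gamma)}$, which proves the first assertion.
By \eqref{eq:low} again, the operator in question is the left multiplication by $(\sigma_\lambda^we_i)\act T_w$ in $\CU$.

To compute this element by \eqref{eq:vac}, choose $\Bi\in\CI_w$ with $i_1=i$.
The vector $E_\Bi(\Bn)v_\lambda$ has weight $w\lambda-\sum_rn_rs_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$, and it contributes only if this weight is $w\lambda-\alpha_i$.
The roots $s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ are positive and distinct, so this forces $\Bn=(1,0,\dots,0)$.
For this $\Bn$ we have
\[
F_\Bi(\Bn)=(1-q_i^2)S(e_i)T_w,\qquad E_\Bi(\Bn)=q_i^{-1}f_ik_iT_w.
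\]
Since $S(e_i)T_wv_\lambda=T_w\tf_{\Bi,1}v_\lambda=0$, the vector $T_wv_\lambda$ is killed by $e_i$.
Thus $e_iE_\Bi(\Bn)v_\lambda=q_i^{l-1}[l]_iT_wv_\lambda$, and
\[
(\sigma_\lambda^we_i)\act T_w=q_i^{l-1}[l]_i(1-q_i^2)S(e_i)T_w=(1-q_i^{2l})S(e_i)T_w.
\]
More precisely, then, the operator sends $T_wy$ to $(1-q_i^{2l})S(e_i)T_wy$; the left multiplication above is applied to the factor $y$.
It remains to note that $S(e_i)\Gamma_w(x)=\Gamma_w(xe_i)$.
\end{proof}

For $\dim\Gg<\infty$, $w=w_0$ and $\lambda=w_0\varpi_i$ we have $l=1$.
In this case Theorem \ref{thm:conj} is \cite[Conjecture 1]{KOY} in the form proved in \cite[Section 7]{T}.

\begin{remark}
We have used ordinary powers in $\he_\Bi^\Bn$.
For divided powers one replaces $\kappa_i(n)$ by $[n]_i!\,\kappa_i(n)=\prod_{s=1}^n(1-q_i^{2s})$ in the coefficients of Theorems \ref{thm:main} and \ref{thm:KOY}.
The arXiv version of \cite{T} prints the factor $\kappa_i(n)$ together with divided powers, and the case $\Gg=\Gsl_2$ shows that ordinary powers must be read there.
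The PBW-bases of \cite{KOY} differ from ours by the anti-automorphism of $U^+$ fixing the $e_i$, which exchanges left and right multiplication.
\end{remark}

\section{Induced modules}\label{sec:ind}
\subsection{}
Fix $w\in W$ and $\Bi\in\CI_w$.
As in \cite{T} we consider
\[
B=\BC_q[N_w^-\backslash G]=\{\psi\in A\mid\psi y=\varepsilon(y)\psi\ \ (y\in U^-[T_w])\}
\]
and the linear form $\eta(\psi)=\langle\psi,T_w\rangle$ on $B$.
We write $C=U^+[T_w^{-1}]$ and $C_+=C\cap\Ker\varepsilon$.
By Lemma \ref{lem:PBW} the algebra $C$ is generated by the $\te_{\Bi,r}$, and $U^-[T_w]$ is generated by the elements $\df_{\Bi,r}=T_{i_1}\cdots T_{i_{r-1}}(f_{i_r})$.
By \eqref{eq:Tef} we have
\[
-\df_{\Bi,r}\,k_{s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}}T_w
=T_{i_1}\cdots T_{i_r}\,e_{i_r}\,T_{i_{r+1}}\cdots T_{i_m}
=T_w\,\te_{\Bi,r}
\]
in $\CU$.
Hence for $\psi\in A$
\begin{equation}\label{eq:B}
\psi\in B\iff\psi T_{i_1}\cdots T_{i_r}e_{i_r}=0\ \text{ for all }r\iff\psi T_wC_+=0.
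\end{equation}

\begin{lemma}\label{lem:B}
For $\varphi\in A$, $\psi\in B$ and $x\in C$ we have
$(\varphi\psi)T_wx=(\varphi T_wx)(\psi T_w)$.
\end{lemma}
\begin{proof}
Suppose that $\psi'\in A$ satisfies $\psi'T_ie_i=0$, and let $\varphi'\in A$.
Proposition \ref{prop:T}\,(iii) gives $(\varphi'\psi')T_i=(\varphi'T_i)(\psi'T_i)$.
The formula for $\Delta(e_i)$ then gives $(\varphi'\psi')E_i(n)=(\varphi'E_i(n))(\psi'T_i)$.
By \eqref{eq:B} we can apply this successively for $i=i_1,\dots,i_m$.
We get $(\varphi\psi)E_\Bi(\Bn)=(\varphi E_\Bi(\Bn))(\psi T_w)$, and the $E_\Bi(\Bn)$ span $T_wC$.
\end{proof}

Taking $\varphi\in B$ and $x\in C_+$, we see that $B$ is a subalgebra.
Taking $x=1$ and evaluating at $1$, we see that $\eta$ is a character of $B$.
The induced module of \cite{T} is
\[
\overline{\CM}_w=A\otimes_B\BF_\eta.
\]

\subsection{}
Put $D=BT_w=\{\psi\in A\mid\psi C_+=0\}$, and let $L\subset A$ be the span of the elements
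\[
\varphi\psi-\langle\psi,1\rangle\varphi\qquad(\varphi\in A,\ \psi\in D).
\]
Lemma \ref{lem:B} has the following two consequences:
\begin{gather}
\label{eq:L}
\varphi\otimes1=0\text{ in }\overline{\CM}_w\iff\varphi T_w\in L
\qquad(\varphi\in A),\\
\label{eq:D}
(\varphi\psi)x=(\varphi x)\psi\qquad(\varphi\in A,\ \psi\in D,\ x\in C).
\end{gather}
We show in two steps that $L$ contains every element of $A$ which vanishes on $C$.
The first step uses the classical description of extremal vectors in a tensor product (compare \cite{PRV}).
The second is the leading term argument familiar from connected graded Hopf algebras (compare \cite{MM}).

\begin{lemma}\label{lem:L1}
If $\varphi\in A$ vanishes on $U^+$, then $\varphi\in L$.
\end{lemma}
\begin{proof}
For $\varphi\in A$ and $\mu\in P$ define $\varphi_\mu\in U^*$ by
\[
\langle\varphi_\mu,xty\rangle=\langle\varphi,x\rangle\chi_\mu(t)\varepsilon(y)
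\qquad(x\in U^+,\ t\in U^0,\ y\in U^-).
\]
It suffices to show, for any $\varphi\in A$, that $\varphi_\mu\in\varphi+L$ for all sufficiently small $\mu$.
By linearity we may assume $\varphi=\Phi_{v^*,v}$ with $v\in V_\nu$.
Put $\lambda=\mu-\nu$.

Only finitely many $\gamma$ satisfy $U^-_{-\gamma}v\ne0$, and $S^{-1}(U^-_{-\gamma})=k_\gamma U^-_{-\gamma}$.
So for sufficiently small $\mu$, Proposition \ref{prop:V} provides a vector $z\in V\otimes V(\lambda)$ of weight $\mu$ such that
\[
(\id\otimes v_\lambda^*S^{-1}(y))(z)=yv\qquad(y\in U^-).
\]
For $g=v_\lambda^*S^{-1}(y)$ we have $gk_if_i=-v_\lambda^*S^{-1}(f_iy)$, and therefore
\[
(\id\otimes gk_i)(f_iz)=f_i(\id\otimes g)(z)+(\id\otimes gk_if_i)(z)=f_iyv-f_iyv=0.
\]
The forms $gk_i$ exhaust $V(\lambda)^\bigstar$, so $f_iz=0$ for all $i$.
Moreover $(\id\otimes v_\lambda^*)(z)=v$, and $(v^*\otimes v_\lambda^*)x=v^*x\otimes v_\lambda^*$ for $x\in U^+$.
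It follows that $\Phi_{v^*\otimes v_\lambda^*,z}=\varphi_\mu$.
Write $z=\sum_jz_j'\otimes z_j''$.
Since $\Phi_{v_\lambda^*,z_j''}\in D$, we obtain
\[
\varphi_\mu=\sum_j\Phi_{v^*,z'_j}\Phi_{v_\lambda^*,z_j''}
\equiv\sum_j\langle v_\lambda^*,z_j''\rangle\Phi_{v^*,z_j'}=\varphi\pmod L.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:L2}
If $\varphi\in A$ vanishes on $C$, then $\varphi\in L$.
\end{lemma}
\begin{proof}
Let $L_\gamma$ be the space of elements of $L$ which vanish on $U^+_\delta$ for all $\delta\ne\gamma$.
We claim that $\langle L_\gamma,x\rangle\ne0$ for every $x\in U^+_\gamma\setminus C$.
Since $\dim U^+_\gamma<\infty$, the claim implies that every linear form on $U^+_\gamma$ vanishing on $C\cap U_\gamma^+$ comes from $L_\gamma$.
Now $\varphi$ is non-zero on only finitely many $U_\gamma^+$.
So we can subtract an element of $L$ to make it vanish on $U^+$, and Lemma \ref{lem:L1} applies.

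To prove the claim, choose elements $u_j\in U^+_{\gamma_j}$ whose classes form a basis of $U^+/C_+U^+$.
Induction on the height gives $U^+=\sum_jCu_j$.
Write $x=\sum_jx_ju_j$ with $x_j\in C\cap U^+_{\gamma-\gamma_j}$.
Choose $l$ with $x_l\ne0$ and $\Ht\gamma_l$ maximal.
Then $\gamma_l\ne0$, because $x\notin C$.

Consider the linear form on $U^+$ which vanishes on $C_+U^+$ and sends $u_j$ to $\delta_{jl}$.
It is supported on $U^+_{\gamma_l}$.
By Proposition \ref{prop:V} it is the restriction of some $\psi=\Phi_{v^*,v_\lambda}$ with $v^*\in(V(\lambda)_{\lambda+\gamma_l})^*$.
As $V(\lambda)=U^+v_\lambda$, we have $v^*C_+=0$.
Thus $\psi\in D$ and $\langle\psi,1\rangle=0$, so that $A\psi\subset L$.
For $\varphi'\in A$, formulas \eqref{eq:D} and \eqref{eq:Dx} and the choice of $l$ give
\[
\langle\varphi'\psi,x\rangle=\sum_j\langle(\varphi'x_j)\psi,u_j\rangle=\langle\varphi',x_lk_{\gamma_l}\rangle.
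\]
By Proposition \ref{prop:V} this is non-zero for some $\varphi'=\Phi_{g,v_\mu}$ with $\mu\in P^-$ and $g\in(V(\mu)_{\mu+\gamma-\gamma_l})^*$.
For such $\varphi'$ we have $\varphi'\psi\in L_\gamma$.
\end{proof}

\begin{theorem}\label{thm:ind}
The map $\varphi\otimes1\mapsto\varphi\act T_w$ is an isomorphism of $A$-modules $\overline{\CM}_w\to\CN_w$.
Hence $\overline{\CM}_w$ is irreducible and isomorphic to $\CF_\Bi$, and $\Gamma_w$ identifies it with $U^+[\hT_w]$.
\end{theorem}
\begin{proof}
By \eqref{eq:vac} and \eqref{eq:B} we have $\psi\act T_w=\eta(\psi)T_w$ for $\psi\in B$, so the map is well defined.
It is surjective by Theorem \ref{thm:irr}.
If $\varphi\act T_w=0$, then $\varphi T_w$ vanishes on $C$ by \eqref{eq:vac} and Lemma \ref{lem:move}.
Hence $\varphi\otimes1=0$ by Lemma \ref{lem:L2} and \eqref{eq:L}.
\end{proof}

\section{Torus parameters}
\subsection{}
The tensor product decomposition is stated in \cite[Section 5]{T} for a family of modules over $\BC_q[H]=\bigoplus_{\lambda\in P}\BF\chi_\lambda$.
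This form follows from Theorem \ref{thm:ind} by keeping track of weights.

Let $A(\lambda)$ be the space of the $\Phi_{v^*,v}$ with $v$ of weight $\lambda$.
These spaces grade the algebra $A$, and $B$ is a graded subalgebra.
The family in question is
\[
\CM_w=A\otimes_B\BC_q[H],
\]
where $\psi\in B\cap A(\lambda)$ acts on $\BC_q[H]$ as $\eta(\psi)\chi_\lambda$.
Consider the linear automorphism $\varphi\otimes\chi\mapsto\varphi\otimes\chi_\lambda\chi$ $(\varphi\in A(\lambda))$ of $A\otimes\BC_q[H]$.
It carries the defining relations of $\CM_w$ onto those of $\overline{\CM}_w\otimes\BC_q[H]$.
Hence
\begin{equation}\label{eq:Mw}
\CM_w\cong\CN_w\otimes\BC_q[H],
\end{equation}
where $\varphi\in A(\lambda)$ acts on the right side as $\varphi\otimes\chi_\lambda$.

\subsection{}
Let $\CM_i=\CF_i\otimes\BF[t^{\pm1}]$, where $\varphi\in A(\lambda)$ acts as $\varphi\otimes t^{(\lambda,\alpha_i^\vee)}$.
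This action factors through $\pi_i$.
So \eqref{eq:coprod} defines an action of $A$ on
\[
\CM_{i_1}\otimes\cdots\otimes\CM_{i_m}=\CF_\Bi\otimes R,\qquad
R=\BF[t_1^{\pm1},\dots,t_m^{\pm1}].
\]
Put $\beta_r=s_{i_m}\cdots s_{i_{r+1}}\alpha_{i_r}$.
Define a homomorphism $\Delta_\Bi:\BC_q[H]\to R$ and monomials $t(\Bn)\in R$ by
\[
\Delta_\Bi(\chi_\lambda)=\prod_rt_r^{(\lambda,\beta_r^\vee)},\qquad
t(\Bn)=\prod_{r<s}t_r^{\,n_s(\beta_s,\beta_r^\vee)}.
\]

\begin{theorem}\label{thm:torus}
Identify $\CM_w\otimes_{\BC_q[H]}R$ with $\CN_w\otimes R$ by \eqref{eq:Mw} and $\Delta_\Bi$.
Then $F_\Bi(\Bn)\otimes1\mapsto p_\Bi(\Bn)\otimes t(\Bn)$ defines an isomorphism of $(A,R)$-bimodules
\[
\CM_w\otimes_{\BC_q[H]}R\cong\CM_{i_1}\otimes\cdots\otimes\CM_{i_m}.
\]
\end{theorem}
\begin{proof}
Only the $A$-linearity needs a proof.
Let $v^*\in(V_{\mu'})^*$ and $v\in V_\mu$.
By \eqref{eq:act} the operator $\Phi_{v^*,v}\act F_i(n)$ sends the weight $\nu$ to $s_i(\nu+\mu-n\alpha_i)-\mu'$, whereas $F_i(n')$ sends it to $s_i(\nu-n'\alpha_i)$.
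So $p_i(n')$ can occur in $\Phi_{v^*,v}\,p_i(n)$ only if $\mu'=s_i(\mu+(n'-n)\alpha_i)$.

Now let $\varphi=\Phi_{v^*,v}\in A(\lambda)$.
Consider a term of \eqref{eq:coprod} which contributes to the coefficient of $p_\Bi(\Bn')$ in $\varphi\,p_\Bi(\Bn)$.
Let $\mu_r$ be the weight of $v_{j_r}$, and let $\mu_m=\lambda$.
Descending induction on $r$ gives
\[
s_{i_m}\cdots s_{i_{r+1}}\mu_r=\lambda+\sum_{s>r}(n'_s-n_s)\beta_s.
\]
In passing from $\CF_\Bi$ to $\CM_{i_1}\otimes\cdots\otimes\CM_{i_m}$, this term is multiplied by
\[
\prod_rt_r^{(\mu_r,\alpha_{i_r}^\vee)}=\Delta_\Bi(\chi_\lambda)\,t(\Bn')\,t(\Bn)^{-1}.
\]
So the matrix of $\varphi$ in the basis $\{p_\Bi(\Bn)\otimes t(\Bn)\}$ is $\Delta_\Bi(\chi_\lambda)$ times its matrix on $\CF_\Bi$.
By Theorem \ref{thm:main} the same is true for the basis $\{F_\Bi(\Bn)\otimes1\}$.
\end{proof}

\section{Comments}
\subsection{}
The Kac-Moody case has required no separate argument.
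In particular we have not used the decomposition $U^+\cong U^+[T_w]\otimes(U^+\cap T_w(U^+))$, which is proved in \cite{T} and \cite{K} and on which the method of \cite{T} depends.

\subsection{}
All our statements are over $\BQ(q)$, as are the theorems of \cite{T}.
A closing remark of \cite{T} indicates how its arguments can be adapted to special values of $q$, including roots of unity.
We make no claim about those cases.

\begin{thebibliography}{99}
\bibitem{BCP}
J. Beck, V. Chari, A. Pressley,
An algebraic characterization of the affine canonical basis,
Duke Math. J. 99 (1999), 455--487.
\bibitem{Kas}
M. Kashiwara,
Global crystal bases of quantum groups,
Duke Math. J. 69 (1993), 455--485.
\bibitem{K}
Y. Kimura,
Remarks on quantum unipotent subgroup and dual canonical basis,
arXiv:1506.07912.
\bibitem{KR}
A. N. Kirillov, N. Reshetikhin,
$q$-Weyl group and a multiplicative formula for universal $R$-matrices,
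Comm. Math. Phys. 134 (1990), 421--431.
\bibitem{KOY}
A. Kuniba, M. Okado, Y. Yamada,
A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak g)$ and quantized algebra of functions,
SIGMA 9 (2013), 049, 23 pp.
\bibitem{LS}
S. Z. Levendorskii, Ya. S. Soibelman,
Some applications of the quantum Weyl groups,
J. Geom. Phys. 7 (1990), 241--254.
\bibitem{L}
G. Lusztig,
Introduction to quantum groups,
Progr. Math. 110, Birkh\"auser, Boston, 1993.
\bibitem{MM}
J. W. Milnor, J. C. Moore,
On the structure of Hopf algebras,
Ann. of Math. 81 (1965), 211--264.
\bibitem{O}
H. Oya,
Representations of quantized coordinate algebras via PBW-type elements,
Osaka J. Math. 55 (2018), 71--115.
\bibitem{PRV}
K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan,
Representations of complex semi-simple Lie groups and Lie algebras,
Ann. of Math. 85 (1967), 383--429.
\bibitem{Sa}
Y. Saito,
Quantized coordinate rings, PBW-type bases and $q$-boson algebras,
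arXiv:1411.7824.
\bibitem{Se}
S. M. Sergeev,
Tetrahedron equations and nilpotent subalgebras of $U_q(sl_n)$,
Lett. Math. Phys. 83 (2008), 231--235.
\bibitem{S}
Ya. S. Soibelman,
The algebra of functions on a compact quantum group, and its representations,
Leningrad Math. J. 2 (1991), 161--178.
\bibitem{T}
T. Tanisaki,
Modules over quantized coordinate algebras and PBW-bases,
arXiv:1409.7973.
\bibitem{VS}
L. L. Vaksman, Ya. S. Soibelman,
Algebra of functions on the quantum group $SU(2)$,
Funct. Anal. Appl. 22 (1988), 170--181.
\end{thebibliography}

\end{document}
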